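\documentclass[amsmath,amssymb,aps,prd]{revtex4}
\begin{document}
\title{Superradiant amplification and mode stability of the rotating Simpson-Visser black hole with non-commutative correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar waves on the non-commutative rotating Simpson-Visser black hole. The spin $a$, the bounce parameter $\ell$ and the non-commutative parameter $b$ may take any values that give a non-degenerate horizon. For a massless field we derive an upper bound on the amplification factor that holds throughout the superradiant band. It lies below unity and falls off exponentially with the multipole number. We use it to prove that these black holes have no growing massless modes, and none of nonzero real frequency. For massless and massive fields we obtain the exact leading term of the amplification factor at low frequency. At $b=0$ this term decreases strictly with $\ell$ for every spin and multipole, and to leading order in the spin it decreases with both $\ell$ and $b$. This reverses the trend with $\ell$ given by an earlier matching calculation. We also note that the shadow diameter of M87$^*$ cannot bound $\ell$ from below.
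\end{abstract}
\maketitle

\section{Introduction}

Black holes are now objects of direct observation \cite{EHT}, and the behaviour of waves near them offers a way to compare the Kerr geometry with its alternatives. Superradiance is one of the most characteristic effects. Zel'dovich \cite{ZEL} found that an absorbing body with angular velocity $\Omega$ amplifies a wave of frequency $\omega$ and azimuthal number $m$ when $0<\omega<m\Omega$. Starobinsky \cite{STAR} computed the low-frequency gain for a Kerr black hole, and Press and Teukolsky \cite{PT} observed that confining the wave turns the gain into an instability.

Superradiance also makes stability hard to prove, since the conserved energy is not positive. Whiting \cite{WHIT} excluded growing massless modes of the Kerr black hole by an integral transformation, which was later extended to real frequencies \cite{SR1} and to the Kerr-Newman metric \cite{CIV}. The conclusion is delicate: it fails for massive fields \cite{SR2} and for suitable short-range deformations of the wave equation \cite{MOS}. Recently Hintz \cite{HINTZ} settled the scalar problem on Kerr-de Sitter spacetime without such a transformation. Bounds on scalar scattering by Kerr-Newman black holes were studied in \cite{BNV}.

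Two modifications of the Kerr metric, both motivated by quantum gravity, concern us here. Simpson and Visser \cite{SV} replaced the central singularity by a bounce of size $\ell$, and a rotating version was built in \cite{MFL}. Non-commutativity of spacetime is commonly modelled by smearing the mass over a length $\sqrt b$ \cite{NSS,ANA}. Jha and Rahaman \cite{JR} combined the two. From an asymptotic matching at $a\omega\ll1$ they concluded that $\ell$ strengthens superradiance and $b$ weakens it. For $b=0$, however, the numerical work of Franzin et al.\ \cite{FLM} and of Siqueira and Richartz \cite{SQ} indicates that $\ell$ weakens it, and \cite{SQ} suggests an analytic low-frequency treatment as future work. The black hole quasinormal modes computed in \cite{FLM} are damped. To our knowledge neither mode stability nor a uniform bound on the gain has been proved for $\ell>0$. The radial equation is then no longer of the confluent Heun type on which Whiting's transformation acts.

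In this paper we establish three results. First, we find the exact low-frequency amplification factor, Eq.~(\ref{LOW}). We prove that it decreases with $\ell$ at every spin when $b=0$, and with both $\ell$ and $b$ to leading order in the spin. Second, for a massless field on any non-degenerate black hole of the family, we prove at every superradiant frequency that
\begin{equation}
Z_{jm}\le\frac{8S}{\pi\sinh 2S-4S}<1, \label{MAIN}
\end{equation}
where $S$ is the barrier integral (\ref{ACTION}). No WKB approximation is involved. Third, we prove that all these black holes are mode stable against massless scalar perturbations. The closest earlier argument is that of \cite{HINTZ}, which also controls the sign of $d|F|^2/dr$, for the radial function $F$, by separate monotone quantities on the inner and outer sides. Its inequalities are specific to the Kerr-de Sitter polynomials, whereas ours come from convexity properties of the horizon function.

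Sec.~II introduces the metric, and Sec.~III derives those convexity properties. Sec.~IV treats the amplification factor and mode stability. Sec.~V contains a short observation on the shadow, and Sec.~VI gives our conclusions.

\section{Rotating Simpson-Visser black hole with non-commutative correction}

With $\rho=\sqrt{r^2+\ell^2}$ and $\Sigma=\rho^2+a^2\cos^2\theta$, the metric of \cite{JR} can be written as
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2
+\frac{\sin^2\theta}{\Sigma}\left[(\rho^2+a^2)d\phi-a\,dt\right]^2
+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2 .
\end{equation}
Here $\Delta=\rho^2+a^2-2M_b\rho$, and as in \cite{JR} the smeared mass is $M_b=M-4M\sqrt b/(\sqrt\pi\,r)$. Thus
\begin{equation}
\Delta=\rho^2-2M\rho+a^2+qw,\qquad
w=\frac{\rho}{r}=\left(1-\frac{\ell^2}{\rho^2}\right)^{-1/2},\qquad
q=8M\sqrt{b/\pi}. \label{DELTA}
\end{equation}
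For $b=0$ this is the metric of \cite{MFL}, and for $\ell=0$ it has the Kerr-Newman form. We take $M>0$ and $a,\ell,b\ge0$. Our only further assumption is that $\Delta$ has a largest zero $r_h>0$ and that this zero is simple. A subscript $h$ marks values at this horizon, whose angular velocity is $\Omega=a/(\rho_h^2+a^2)$.

\section{Geometry outside the horizon}

A prime denotes $d/d\rho$, and a coordinate subscript denotes a derivative. We write $D=\sqrt\Delta$. Since $w$ is a power series in $\ell^2/\rho^2$ with positive coefficients, $w'\le0$, $w''\ge0$ and $w'''\le0$.

From $0<\Delta'(\rho_h)\le2(\rho_h-M)$ we get $\rho_h>M$. The function $(\rho-M)^2-\Delta=M^2-a^2-qw$ is then positive at the horizon and non-decreasing. Hence, outside the horizon,
\begin{equation}
a<M<\rho_h,\qquad D\le\rho-M. \label{G1}
\end{equation}
Next, $4D^3D''=2\Delta\Delta''-\Delta'^2$ is negative at the horizon, and its derivative is $2\Delta\Delta'''\le0$. So $D$ is concave. As $D(\rho_h)=0$ and $D'\to1$ at infinity,
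\begin{equation}
D''\le0,\qquad 1\le D'\le\frac{D}{\rho-\rho_h}. \label{G2}
\end{equation}
Finally, $\Delta'>0$, $\Delta''\ge2$, and $\rho$ is increasing and convex in $r$. Therefore
\begin{equation}
\Delta_r>0,\qquad \Delta_{rr}>0. \label{G3}
\end{equation}

\section{Superradiant scattering of the scalar field}

We insert $\Phi=e^{-i\omega t+im\phi}\Theta(\theta)F(r)$ into $\Box\Phi=\mu^2\Phi$. By complex conjugation we may take $m\ge0$. The angular equation is
\begin{equation}
-\frac{(\sin\theta\,\Theta_\theta)_\theta}{\sin\theta}
+\left[\left(\frac{m}{\sin\theta}-a\omega\sin\theta\right)^2+a^2\mu^2\cos^2\theta\right]\Theta=\lambda\Theta. \label{ANG}
\end{equation}
For real $\omega$ its eigenvalues are labelled in increasing order by $j\ge m$, and they reduce to $j(j+1)$ at $\omega=\mu=0$. In the coordinate $x=-\int_r^\infty dr/\Delta$, which ranges over $(-\infty,0)$, the radial equation reads
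\begin{equation}
F_{xx}=VF,\qquad V=(\lambda+\mu^2\rho^2)\Delta-K^2,\qquad K=\omega(\rho^2+a^2)-am. \label{RAD}
\end{equation}

Put $\sigma=\Delta_r(r_h)$. Near the horizon $V=-K_h^2+V_1e^{\sigma x}+\dots$ is analytic in $e^{\sigma x}$, with $K_h=(\rho_h^2+a^2)(\omega-m\Omega)$. The ingoing solution is the Frobenius series
\begin{equation}
F^{\rm in}=e^{-iK_hx}\left[1+\frac{V_1e^{\sigma x}}{\sigma(\sigma-2iK_h)}+\dots\right]. \label{FIN}
\end{equation}
Its denominators do not vanish for ${\rm Im}\,\omega\ge0$, so it is analytic in the parameters there. For real $\omega>\mu$, let $k=\sqrt{\omega^2-\mu^2}=v\omega$. At infinity
\begin{equation}
F^{\rm in}\simeq\frac{\mathcal E_{\rm in}e^{-ik\tau}+\mathcal E_{\rm ref}e^{ik\tau}}{r},\qquad
\tau=r+M(1+v^{-2})\ln\frac rM .
\end{equation}
Conservation of the flux $J={\rm Im}(\bar FF_x)$ for $F=F^{\rm in}$ gives
\begin{equation}
J=-K_h=k\left(|\mathcal E_{\rm ref}|^2-|\mathcal E_{\rm in}|^2\right),\qquad
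Z_{jm}\equiv\frac{|\mathcal E_{\rm ref}|^2}{|\mathcal E_{\rm in}|^2}-1=\frac{J}{k|\mathcal E_{\rm in}|^2}. \label{FLUX}
\end{equation}
The wave is therefore amplified when $\omega<m\Omega$. Flux conservation alone does not prevent $\mathcal E_{\rm in}$ from vanishing, which would make the gain infinite.

We shall need a monotonicity property of the modulus, of the kind studied by Hartman \cite{HART}. Let $\omega$ and $\lambda$ be real, $F=F^{\rm in}$, $N=|F|^2$ and $\Pi={\rm Re}(\bar FF_x)=N_x/2$. Then
\begin{equation}
\Pi_x=|F_x|^2+VN,\qquad \Pi_{xx}=4V\Pi+V_xN. \label{PI}
\end{equation}
The quantity $Y=\Pi_x^2-4V\Pi^2-2V_xN\Pi$ tends to zero at the horizon and obeys
\[
Y_x=-8V_x\Pi^2-2V_{xx}N\Pi .
\]
Suppose that $V_r>0$ and $V_{xx}\ge0$ on $[r_h,r_0]$. Then $V_1>0$, and (\ref{FIN}) gives $N=1+2V_1e^{\sigma x}/(\sigma^2+4K_h^2)+\dots$, so $\Pi>0$ near the horizon. As long as $\Pi>0$, $Y$ decreases strictly from zero. At a first zero of $\Pi$ we would have $Y=\Pi_x^2\ge0$, a contradiction. Thus
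\begin{equation}
V_r>0,\ \ V_{xx}\ge0\ \text{ on }[r_h,r_0]\quad\Longrightarrow\quad \Pi>0\ \text{ on }(r_h,r_0]. \label{MOD}
\end{equation}

\subsection{Amplification factor $Z_{jm}$ at low frequency}

Fix the velocity $v\in(0,1]$, so that $\mu^2=(1-v^2)\omega^2$. For later use we allow ${\rm Im}\,\omega\ge0$, any real $m$, and any analytic $\lambda=\Lambda+O(\omega)$ with $\Lambda=n(n+1)$ and real $n\ge1$.

Expanding (\ref{RAD}) at large $r$, we find that $u=(\Delta\tau_r)^{1/2}F$ satisfies
\[
u_{\tau\tau}+\left(k^2-\frac{\Lambda}{\tau^2}\right)u=Ru,\qquad
R=O(\tau^{-3}\ln\tau)+O(|\omega|\tau^{-2}),
\]
uniformly for bounded $\omega$ and $m$. For $R=0$ the outgoing solution is
\[
u_0=\frac{i\pi(k/2)^{n+1/2}}{\Gamma(n+1/2)}\sqrt\tau\,H^{(1)}_{n+1/2}(k\tau),
\]
which tends to $\tau^{-n}$ as $k\to0$. We solve $u=u_0+\int_\tau^\infty\mathcal G(\tau,\tilde\tau)Ru\,d\tilde\tau$ by iteration, where $\mathcal G$ is the Volterra kernel of the free equation. With $L=\tau/(1+|k|\tau)$, the standard Bessel estimates \cite{NEWTON} are
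\[
|u_0|\le Ce^{-\tau\,{\rm Im}\,k}L^{-n},\qquad
|\mathcal G|\le Ce^{(\tilde\tau-\tau){\rm Im}\,k}L(\tilde\tau)^{n+1}L(\tau)^{-n}.
\]
The iteration is therefore controlled by $\int L|R|\,d\tau$. Since $L\le\min(\tau,1/|k|)$, we have $L|R|=O(\tau^{-2}\ln\tau)$ uniformly, and the series converges uniformly.

By dominated convergence, the resulting solution $F^{\rm up}$ and its derivative are continuous in $(\omega,m)$ for ${\rm Im}\,\omega\ge0$, including $\omega=0$. They are analytic in ${\rm Im}\,\omega>0$. The same holds for the Wronskian
\begin{equation}
W=F^{\rm in}F^{\rm up}_x-F^{\rm up}F^{\rm in}_x .
\end{equation}
At $\omega=0$ the potential is $V=\Lambda\Delta-a^2m^2$, the solution $F^{\rm up}$ is real, and at large $r$
\begin{equation}
F^{\rm up}\simeq r^{-n-1},\qquad F^{\rm in}\simeq Ar^n,\qquad W(0)=-(2n+1)A. \label{STATIC}
\end{equation}
By (\ref{G3}), this potential satisfies the hypotheses of (\ref{MOD}) on the whole exterior. So $|F^{\rm in}|$ increases outward, and $A\ne0$.

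Now take $n=j\ge m\ge1$ and $\omega>0$. Evaluating $W$ at infinity gives $|W|=2k^{j+1}|\mathcal E_{\rm in}|/(2j-1)!!$. Eqs.~(\ref{FLUX}) and (\ref{STATIC}) then yield
\begin{equation}
\lim_{\omega\to0}\frac{Z_{jm}}{k^{2j+1}}=\frac{4am}{[(2j+1)!!]^2\,|A|^2}. \label{LOW}
\end{equation}
For $\ell=0$ the static equation is hypergeometric, with $|A|^{-2}=[j!/(2j)!]^2\prod_{p=1}^j(p^2\sigma^2+4a^2m^2)$, and we recover Starobinsky's formula. The near-zone equation of \cite{JR} amounts to replacing $\Delta$ by the quadratic in $r$ that vanishes at the two horizons. For $\ell>0$ this changes the static equation itself, so the replacement does not become exact as $\omega\to0$.

\subsection{Dependence on the parameters $\ell$ and $b$}

We remain at $\omega=0$. Let $p$ stand for $\ell^2$ or $q$, with $M$ and $a$ fixed. We write $\partial_p$ for the derivative at fixed $r$ and use a dot for the derivative at fixed $x$. From (\ref{DELTA}),
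\[
\frac{\partial_{\ell^2}\Delta}{\Delta_r}=\frac1{2r}+\frac{q\rho}{2r^3\Delta_r},\qquad
\frac{\partial_q\Delta}{\Delta_r}=\frac{\rho}{r\Delta_r}.
\]
Both decrease with $r$ by (\ref{G3}), so $\epsilon=-(\partial_p\Delta/\Delta_r)_r$ is positive. The definition of $x$ gives $\dot r=-\Delta\int_r^\infty\partial_p\Delta\,dr/\Delta^2$. After an integration by parts,
\begin{equation}
\dot\Delta=\Delta\Delta_r\int_r^\infty\frac{\epsilon\,dr}{\Delta}>0. \label{DDOT}
\end{equation}
This is bounded at infinity and is $O(|x|e^{\sigma x})$ at the horizon, while $K_h=-am$ does not depend on $p$. Hence the variation of the Wronskian has no boundary terms: $\dot W=-\Lambda\int\dot\Delta F^{\rm in}F^{\rm up}dx$. It follows that
\begin{equation}
\frac{d\ln|A|}{dp}=\Lambda\int_{-\infty}^0\dot\Delta\,g\,dx,\qquad
g=-{\rm Re}\,\frac{F^{\rm in}F^{\rm up}}{W}. \label{VAR}
\end{equation}

At $a=0$ both solutions are positive and $W<0$, so $g>0$. Since $A$ is continuous in $a$, \emph{to leading order in the spin the coefficient (\ref{LOW}) decreases strictly with each of $\ell$ and $b$.}

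At finite spin $g$ oscillates near the horizon, and a further argument is needed. With $J=am>0$, define $\alpha=\int_x^0J\,dx/N$, which runs from $0$ at infinity to $\infty$ at the horizon. Then $F^{\rm in}\propto\sqrt Ne^{-i\alpha}$ and $F^{\rm up}\propto\sqrt N\sin\alpha$. Therefore $g=N\sin2\alpha/(2J)$ and
\begin{equation}
\frac{d\ln|A|}{dp}=\frac{\Lambda}{2J^2}\int_0^\infty\dot\Delta\,N^2\sin2\alpha\,d\alpha. \label{ALT}
\end{equation}
We know that $N$ increases strictly with $r$. If $\dot\Delta$ is non-decreasing in $r$, the half-periods in (\ref{ALT}) form an alternating series with strictly decreasing terms, and the integral is positive.

We verify this for $b=0$ and $p=\ell^2$, where $\epsilon=1/(2r^2)$. With $G=\Delta\Delta_r$, Eq.~(\ref{DDOT}) becomes
\[
\dot\Delta=G\int_r^\infty P\,\frac{G_r}{G^2}\,dr,\qquad
\frac1{2P}=\frac{r^2}{\Delta}+\frac{r^2\Delta_{rr}}{\Delta_r^2}.
\]
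So $\dot\Delta$ is the average of $P$ over $[r,\infty)$ with the fixed positive weight $G_r/G^2$, and it suffices to show that $P$ is non-decreasing. Writing $\Delta=(\rho-\rho_h)(\rho+\rho_h-2M)$, we have
\[
\frac1{2P}=\frac{r_h^2}{\Delta}+\frac{\rho+\rho_h}{\rho+\rho_h-2M}+\frac{1-M\ell^2/\rho^3}{2(1-M/\rho)^2}.
\]
The first term decreases. The $\rho$-derivatives of the other two are
\[
-\frac{2M}{(\rho+\rho_h-2M)^2}\le-\frac{M}{2(\rho-M)^2},\qquad
\frac{M\left[(\ell/\rho)^2(3-M/\rho)-2\right]}{2\rho^2(1-M/\rho)^3}\le\frac{M}{2(\rho-M)^2},
\]
and their sum is not positive. Consequently, \emph{for $b=0$, every $0<a<M$ and every $j\ge m\ge1$, the coefficient (\ref{LOW}) decreases strictly over the whole black hole range $0\le\ell<M+\sqrt{M^2-a^2}$.}

As an example take $j=m=1$ at the Schwarzschild point. With $z=r/M-1$, the solutions are $F^{\rm in}=z$ and $F^{\rm up}\propto z\,{\rm arccoth}\,z-1$. Integrating (\ref{VAR}) by parts gives
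\[
M^2\frac{d\ln A}{d\ell^2}=\int_1^\infty\frac{(z^2+1)\,{\rm arccoth}\,z-z}{2(z+1)^2}\,dz=1-\frac{\pi^2}{12}.
\]
To leading order in $a$ and $k$, and first order in $q$ and $\ell^2$, we thus have
\begin{equation}
Z_{11}\simeq\frac49\,ak^3\left[M^2-8M\sqrt{b/\pi}-\left(2-\frac{\pi^2}{6}\right)\ell^2\right].
\end{equation}

\subsection{Amplification factor over the whole superradiant band}

From now on $\mu=0$. Let $0<\omega<m\Omega$ and $c=a\omega$, so that $c<m/2$ by (\ref{G1}). The function $K$ vanishes at a point $\rho_c>\rho_h$, and we write
\begin{equation}
K=\omega X,\qquad X=\rho^2-\rho_c^2,\qquad \vartheta^2\equiv\omega^2\rho_c^2=c(m-c)\le m^2/4 .
\end{equation}

We first bound $\lambda$. With $\nu=\sqrt{m^2-c^2}$, the potential in (\ref{ANG}) is at least $(m-c)^2+\nu^2\cot^2\theta$. Expanding $\int|\Theta_\theta-\nu\cot\theta\,\Theta|^2\sin\theta\,d\theta\ge0$ shows that every Rayleigh quotient of (\ref{ANG}), and in particular every eigenvalue, obeys
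\begin{equation}
\lambda\ge(m-c)^2+\sqrt{m^2-c^2}\ge\frac{m^2}{4}+\frac{\sqrt3}{2}m. \label{LAM}
\end{equation}
This implies
\begin{equation}
\lambda\ge\vartheta^2,\qquad\lambda\ge2\vartheta,\qquad\lambda^2+3\omega M\sqrt\lambda\ge6\vartheta^2. \label{COND}
\end{equation}
The first two are immediate. For $m\ge2$ the third follows from $\lambda\ge4m/3$. For $m=1$ it follows from $\lambda\ge2-2c\ge1$, $\omega M\ge c$ and $1+3c>6c(1-c)$. Up to Eq.~(\ref{KEY}), we use nothing about the real numbers $\lambda$ and $m$ except (\ref{COND}) and $\rho_c>\rho_h$.

Next, define
\begin{equation}
\chi=\frac KD,\qquad \zeta=2-\frac{XD'}{\rho D},\qquad\text{so that}\qquad
V=\Delta(\lambda-\chi^2),\qquad D\chi_r=\omega r\zeta. \label{CHI}
\end{equation}
For $\rho\le\rho_c$ we have $\zeta\ge2$. For $\rho>\rho_c$, Eq.~(\ref{G2}) and $X<\rho^2-\rho_h^2$ give
\begin{equation}
1-\rho_h/\rho<\zeta<2. \label{ZETA}
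\end{equation}
So $\chi$ increases from $-\infty$ to $\infty$. There is a single barrier $r_1<r<r_2$, whose ends lie at $\chi=\mp\sqrt\lambda$, and we set
\begin{equation}
S=\int_{r_1}^{r_2}\frac{\sqrt{\lambda\Delta-K^2}}{\Delta}\,dr. \label{ACTION}
\end{equation}
We now follow $F=F^{\rm in}$ through the three regions.

\emph{Inner region, $r\le r_1$.} Here $K<0$, $|\chi|\ge\sqrt\lambda$ and $\omega\rho<\vartheta$. We have $V_r=\lambda\Delta_r+4\omega r|K|>0$, and by (\ref{G2}) and (\ref{COND})
\[
(\Delta|K|)'=2\Delta(|\chi|D'-\omega\rho)\ge2\Delta(\sqrt\lambda-\vartheta)\ge0 .
\]
Hence $V_x=\lambda\Delta\Delta_r+4\omega r\Delta|K|$ increases, and (\ref{MOD}) gives $\Pi(r_1)>0$.

\emph{Barrier.} By (\ref{PI}), $\Pi_x\ge2\sqrt V\,|F||F_x|=2\sqrt V\sqrt{\Pi^2+J^2}$. Integration gives
\begin{equation}
\Pi(r_2)\ge J\sinh2S. \label{BAR}
\end{equation}

\emph{Outer region, $r\ge r_2$.} Put $ds=K\,dx$, $\psi=\sqrt K\,F$, $H=\chi^{-2}$ and $\gamma=K_s/(2K)=\omega rH$. Eq.~(\ref{RAD}) becomes
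\begin{equation}
\psi_{ss}=(U-1)\psi,\qquad U=\lambda H+\gamma^2+\gamma_s,\qquad
KU_r=\lambda KH_r+(\Delta\gamma_r)_r .
\end{equation}
The main step is to show that $U_r\le0$. From (\ref{CHI}),
\begin{gather*}
H_r=-\frac{2r\zeta}{X}H,\qquad \Delta_r=\frac{2r(2-\zeta)}{X}\Delta,\qquad
\gamma_r=\omega H\left(1-\frac{2r^2\zeta}{X}\right),\\
-\zeta_r=r(2-\zeta)\left(\frac\zeta X-\frac1{\rho^2}+\frac{D''}{\rho D'}\right).
\end{gather*}
We substitute these and drop the term with $D''\le0$. Using $\Delta=\omega^2X^2/\chi^2$, we obtain
\begin{align}
\frac{KU_r}{2\omega rH}&\le-\lambda\zeta+\frac\Delta X\left[2-4\zeta+\frac{3r^2\zeta^2}{X}-\frac{r^2}{\rho^2}(2-\zeta)\right]
=-\lambda\zeta+\frac{\ell^2}{\rho^2}T_1+\frac{r^2}{\rho^2}T_2,\\
T_1&=\frac{\omega^2X}{\chi^2}(2-4\zeta),\qquad
T_2=\frac{3\omega^2\zeta}{\chi^2}(\rho^2\zeta-X).\nonumber
\end{align}
Since $\ell^2+r^2=\rho^2$, it is enough to show that $T_1\le\lambda\zeta$ and $T_2\le\lambda\zeta$ whenever $\chi\ge\sqrt\lambda$.

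For $T_1$ we may assume $\zeta<1/2$. Then (\ref{ZETA}) gives $\rho<\rho_h/(1-\zeta)$, and so $\omega^2X<\omega^2(\rho^2-\rho_h^2)<\vartheta^2\zeta(2-\zeta)/(1-\zeta)^2$. Therefore
\[
T_1\le\frac{\vartheta^2\zeta}{\lambda}\,\frac{(2-\zeta)(2-4\zeta)}{(1-\zeta)^2}\le\frac{4\vartheta^2\zeta}{\lambda}\le\lambda\zeta ,
\]
by the second condition in (\ref{COND}). For $T_2$, Eqs.~(\ref{G1}), (\ref{G2}) and the third condition give
\[
\omega^2(\rho^2\zeta-X)=2\vartheta^2+\omega\chi(D-\rho D')\le2\vartheta^2-\omega M\sqrt\lambda\le\lambda^2/3 ,
\]
so $T_2\le\lambda\zeta$ as well. Thus $U$ is non-increasing on $[r_2,\infty)$, and it tends to zero.

Now consider
\[
I=|\psi_s|^2+\max(1-U,0)\,|\psi|^2 .
\]
Since $\psi_s=K^{-1/2}F_x+\gamma K^{1/2}F$, at $r_2$ we have
\[
{\rm Re}(\bar\psi\psi_s)=\Pi+\gamma KN>0,\qquad |\psi_s|^2\ge4\gamma\Pi .
\]
On the initial interval where $U>1$, if there is one, ${\rm Re}(\bar\psi\psi_s)$ increases, so $I_s=2(U-1){\rm Re}(\bar\psi\psi_s)\ge0$. Beyond it, $I_s=-U_s|\psi|^2\ge0$. At infinity,
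\[
I\to2\omega\left(|\mathcal E_{\rm in}|^2+|\mathcal E_{\rm ref}|^2\right)=2J+4\omega|\mathcal E_{\rm in}|^2 .
\]
This limit is therefore at least $4\gamma(r_2)\Pi(r_2)$, where $\gamma(r_2)=\omega r_2/\lambda$. Moreover, by (\ref{CHI}) and (\ref{ZETA}),
\begin{equation}
S\ge\int_0^{\sqrt\lambda}\frac{\sqrt{\lambda-\chi^2}}{\omega r\zeta}\,d\chi\ge\frac{\pi\lambda}{8\omega r_2}. \label{SLOW}
\end{equation}
Combining these facts with (\ref{BAR}), we arrive at
\begin{equation}
1+\frac{2\omega|\mathcal E_{\rm in}|^2}{J}\ \ge\ \frac{2\omega r_2}{\lambda}\sinh2S\ \ge\ \frac{\pi\sinh2S}{4S}\ >\ \frac\pi2 . \label{KEY}
\end{equation}
In particular $\mathcal E_{\rm in}\ne0$. The left side equals $1+2/Z_{jm}$, which proves the first inequality in (\ref{MAIN}).

It remains to bound $S$ from below. For $\chi\ge0$, Eqs.~(\ref{G1}) and (\ref{G2}) give
\[
0<\omega\rho\zeta\le2\omega\rho-\chi,\qquad
(2\omega\rho-\chi)^2=\chi^2+4\vartheta^2+4\omega\chi(D-\rho)\le\chi^2+4\vartheta^2-4c\chi .
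\]
The weight $\sqrt{\lambda-\chi^2}$ in (\ref{SLOW}) has total mass $\pi\lambda/4$. The means of $\chi$ and $\chi^2$ with this weight are $4\sqrt\lambda/(3\pi)$ and $\lambda/4$. Jensen's inequality now gives
\begin{equation}
S\ge\frac{\pi\lambda}{4\sqrt B}\sqrt{1+\frac{\ell^2}{r_2^2}},\qquad
B=\frac\lambda4+4c(m-c)-\frac{16}{3\pi}c\sqrt\lambda. \label{JEN}
\end{equation}
We check that $B\le\lambda^2/2$, using $16/(3\pi)>5/3$. For $m=1$, the bound $\lambda\ge2-2c\ge1$ gives
\[
\lambda^2/2-B\ge6c^2-\tfrac{35}{6}c+\tfrac32>0 .
\]
For $m\ge2$, the bounds $\lambda\ge4m/3$ and $\sqrt\lambda\ge m/2$ give
\[
\frac{\lambda^2}{2}-\frac\lambda4\ge\frac{13}{18}m^2>\frac{361}{576}m^2\ge\frac{19}{6}cm-4c^2\ge B-\frac\lambda4 .
\]
Hence $S\ge\pi/(2\sqrt2)$. The function $\pi\sinh2S/(4S)$ is increasing and exceeds $3$ at this value, which proves the second inequality in (\ref{MAIN}).

We also have $B\le17\lambda/4$. Furthermore $\lambda\ge j(j+1)/4$ by the min-max principle, because the potential in (\ref{ANG}) is at least $m^2/(4\sin^2\theta)$. So $S>3j/16$, and the gain falls off exponentially with $j$, uniformly in $a$, $\ell$, $b$, $m$ and $\omega$. For $b=0$, the integral (\ref{ACTION}) depends on $\ell$ only through $dr=w\,d\rho$. In that case the bound (\ref{MAIN}) decreases strictly with $\ell$ at every frequency.

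\subsection{Absence of superradiant instability for the massless field}

By a mode we mean a nonzero separated solution with ${\rm Im}\,\omega\ge0$ and $\omega\ne0$ that is regular on the axis, ingoing at the horizon, and outgoing at infinity. For ${\rm Im}\,\omega>0$ such a solution decays at both ends and grows in time.

For real $\omega$ a mode has $\mathcal E_{\rm in}=0$. Eq.~(\ref{FLUX}), with $k=\omega$ of either sign, then forces $0<\omega<m\Omega$. This is ruled out by (\ref{KEY}).

Suppose next that there is a mode with ${\rm Im}\,\omega_0>0$. We use a continuity argument of the type introduced in \cite{HW}, arranged so that complex spheroidal eigenvalues need not be followed. Normalize the angular function of the mode by $\int|\Theta|^2\sin\theta\,d\theta=1$, and define the real numbers
\[
\Lambda=\int\left(|\Theta_\theta|^2+\frac{m^2|\Theta|^2}{\sin^2\theta}\right)\sin\theta\,d\theta\ge m(m+1),\qquad
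\beta=\int|\Theta|^2\sin^3\theta\,d\theta\le1 .
\]
Keeping them fixed, consider the radial equation (\ref{RAD}) with
\begin{equation}
K=\omega(\rho^2+a^2)-a\tilde m,\qquad
\lambda=\Lambda-2a\tilde m\omega+\beta a^2\omega^2,\qquad 0\le\tilde m\le m. \label{FAM}
\end{equation}
Multiplying (\ref{ANG}) by $\bar\Theta\sin\theta$ and integrating shows that our mode solves this equation at $\tilde m=m$, $\omega=\omega_0$.

Any solution of this family with ${\rm Im}\,\omega>0$ that decays at both ends satisfies
\[
\int\left[\left(\frac{K^2}{\Delta}-\lambda\right)|F|^2-\Delta|F_r|^2\right]dr=0 .
\]
This is a quadratic equation for $\omega$ with real coefficients, so its roots are $\omega$ and $\bar\omega$. Taking their product and using $\Delta\le\rho^2$, we find
\begin{equation}
|\omega|^2=\frac{\int\left[(a^2\tilde m^2/\Delta-\Lambda)|F|^2-\Delta|F_r|^2\right]dr}
{\int\left[(\rho^2+a^2)^2/\Delta-\beta a^2\right]|F|^2dr}\le\frac{a^2\tilde m^2}{\rho_h^4}. \label{DISC}
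\end{equation}
This excludes $am=0$. We may therefore assume $m\ge1$ and $\Lambda\ge2$, so that the Wronskian $W(\omega,\tilde m)$ of Sec.~IV\,A is defined for the family (\ref{FAM}).

Take a half-disc in the upper half-plane, centred at the origin, with radius larger than $am/\rho_h^2$. For every $\tilde m\in[0,m]$, $W$ has no zero on its boundary. On the arc this follows from (\ref{DISC}), and at $\omega=0$ from $A\ne0$. At real $\omega\ne0$, flux conservation allows a zero only if $0<\omega<\tilde m\Omega$. In that range $\lambda\ge\Lambda-2am\omega+\beta a^2\omega^2$. The right side is a Rayleigh quotient of (\ref{ANG}), so $\lambda$ obeys (\ref{LAM}). Also $\vartheta^2=c(\tilde m-c)\le c(m-c)$. Hence (\ref{COND}) holds, and (\ref{KEY}) excludes the zero.

By the argument principle, the number of zeros inside the half-disc does not depend on $\tilde m$. There are none at $\tilde m=0$, by (\ref{DISC}). This contradicts $W(\omega_0,m)=0$. We conclude that \emph{no non-degenerate black hole of the family (\ref{DELTA}) has a massless scalar mode with ${\rm Im}\,\omega\ge0$ and $\omega\ne0$.}

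\section{Photon orbits and the shadow of M87$^*$}

The variable $\rho$ also shows how the shadow depends on the parameters. At a given spin and inclination, a point on the observer's sky fixes the constants $\xi=L_z/E$ and $\eta=\mathcal Q/E^2$, where $\mathcal Q$ is the Carter constant. They do not depend on $\ell$ or $b$, and $\eta+(\xi-a)^2\ge0$. The point belongs to the shadow when the ray has no radial turning point, that is, when
\[
(\rho^2+a^2-a\xi)^2>\left[\eta+(\xi-a)^2\right]\Delta\qquad\text{for all }\rho>\rho_h .
\]
Raising $\ell$ or $b$ cannot lower $\Delta$ at fixed $\rho$, and hence cannot raise $\rho_h$. The shadows are therefore nested, and all of them lie inside the Kerr shadow. At $b=0$ they coincide with it, as is already known \cite{LIMA,SHAIKH}.

For the mass and distance of M87$^*$ adopted in \cite{EHT}, the Kerr shadow is at most about $40\,\mu$as across. The requirement $42\pm3\,\mu$as can then only bound $\ell$ from above. According to \cite{JR}, the circularity constraint is met for all parameters at the inclination $17^\circ$. At that inclination these two observables do not support the lower limit $\ell\ge0.827M$ reported there.

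\section{Summary and Conclusion}

We have proved that every non-degenerate non-commutative rotating Simpson-Visser black hole is mode stable against massless scalar perturbations. Its superradiant gain obeys (\ref{MAIN}) at all frequencies, uniformly up to the extremal and null-throat limits. Both results include the ordinary rotating Simpson-Visser black hole. Adding a constant $Q^2$ to $\Delta$ leaves (\ref{G1})--(\ref{G3}) intact, so they also hold for neutral fields on the charged black-bounce of \cite{CBB}. At low frequency the gain is given by (\ref{LOW}), for massless and massive fields. It decreases with $\ell$ at every spin when $b=0$, and with both $\ell$ and $b$ to leading order in the spin.

The constant $1$ in (\ref{MAIN}) is not claimed to be sharp; the numerical maximum at $b=0$ is about $0.0037$ \cite{SQ}. The stability result concerns separated modes of a massless test field, and it gives no decay rate. We have not proved that the gain itself decreases with $\ell$ at finite frequency. For $b>0$ this cannot hold across the whole band, because $\ell$ then raises $\Omega$ and makes new frequencies superradiant. For $b=0$ it remains open.

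\begin{thebibliography}{99}
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 875}, L1 (2019); {\bf 875}, L6 (2019).
\bibitem{ZEL} Ya. B. Zel'dovich, JETP Lett. {\bf 14}, 180 (1971).
\bibitem{STAR} A. A. Starobinsky, Sov. Phys. JETP {\bf 37}, 28 (1973).
\bibitem{PT} W. H. Press and S. A. Teukolsky, Nature {\bf 238}, 211 (1972).
\bibitem{WHIT} B. F. Whiting, J. Math. Phys. {\bf 30}, 1301 (1989).
\bibitem{SR1} Y. Shlapentokh-Rothman, Ann. Henri Poincar\'e {\bf 16}, 289 (2015).
\bibitem{CIV} D. Civin, arXiv:1405.3620.
\bibitem{SR2} Y. Shlapentokh-Rothman, Commun. Math. Phys. {\bf 329}, 859 (2014).
\bibitem{MOS} G. Moschidis, arXiv:1608.02041.
\bibitem{HINTZ} P. Hintz, arXiv:2608.25868.
\bibitem{BNV} P. Boonserm, T. Ngampitipan and M. Visser, arXiv:1401.0568.
\bibitem{SV} A. Simpson and M. Visser, JCAP {\bf 02}, 042 (2019).
\bibitem{MFL} J. Mazza, E. Franzin and S. Liberati, JCAP {\bf 04}, 082 (2021).
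\bibitem{NSS} P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B {\bf 632}, 547 (2006).
\bibitem{ANA} M. A. Anacleto, F. A. Brito, J. A. V. Campos and E. Passos, Phys. Lett. B {\bf 803}, 135334 (2020).
\bibitem{JR} S. K. Jha and A. Rahaman, arXiv:2208.13176.
\bibitem{FLM} E. Franzin, S. Liberati, J. Mazza, R. Dey and S. Chakraborty, arXiv:2201.01650.
\bibitem{SQ} P. H. C. Siqueira and M. Richartz, arXiv:2601.03415.
\bibitem{HART} P. Hartman, Amer. J. Math. {\bf 83}, 154 (1961).
\bibitem{NEWTON} R. G. Newton, {\it Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), Ch.~12.
\bibitem{HW} J. B. Hartle and D. C. Wilkins, Commun. Math. Phys. {\bf 38}, 47 (1974).
\bibitem{LIMA} H. C. D. Lima Junior, L. C. B. Crispino, P. V. P. Cunha and C. A. R. Herdeiro, Phys. Rev. D {\bf 103}, 084040 (2021).
\bibitem{SHAIKH} R. Shaikh, K. Pal, K. Pal and T. Sarkar, Mon. Not. R. Astron. Soc. {\bf 506}, 1229 (2021).
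\bibitem{CBB} E. Franzin, S. Liberati, J. Mazza, A. Simpson and M. Visser, JCAP {\bf 07}, 036 (2021).
\end{thebibliography}
\end{document}
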